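\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cs}{\mathcal{C}}

\title[Burning orders, coparking functions, and $h$-vectors]{Burning orders, coparking functions, \\ and $h$-vectors of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stanley conjectured that the $h$-vector of every matroid counts, by degree, the elements of a pure multicomplex. Corry, Dochtermann, McClain, Perkinson, and Yi proved this for matroids with a cycle system, using a deletion--contraction induction to show that the associated coparking functions form such a multicomplex. We give a direct proof of their theorem that uses neither minors nor the Tutte polynomial. We run Dhar's burning algorithm on independent sets as well as on coparking functions, and sort both by the order in which the cycles burn. For each order, the two resulting classes are products with matching factors. This description yields the $h$-vector identity, purity, and an explicit bijection between bases and coparking functions.
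\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected graph with a chosen sink. A \emph{$G$-parking function} places chips on the other vertices in such a way that no nonempty set of them can fire, sending a chip along each edge that leaves the set, without some vertex going into debt. Dhar's \emph{burning algorithm} \cite{Dhar} recognizes these configurations by discarding one vertex at a time. Merino \cite{Merino97,Merino01} proved that counting $G$-parking functions by degree gives the $h$-vector of the cographic matroid of $G$, and that the maximal ones share a common degree. This settled the cographic case of a conjecture of Stanley.

\begin{conj}[\cite{Stanley}]\label{conj:Stanley}
For every matroid $M$, the sequence $h(M)$ is a pure O-sequence.
\end{conj}

Corry, Dochtermann, McClain, Perkinson, and Yi \cite{CDMPY} extended Merino's theorem by replacing the cuts at the vertices of $G$ with a \emph{cycle system} of a matroid, and the $G$-parking functions with \emph{coparking functions} (Definitions~\ref{defn:cs} and~\ref{defn:coparking} below). Besides cographic matroids, their theorem covers the graphic matroids of cones and of graphs with no $K_{3,3}$ minor.

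\subsection{Our contributions}
We give a new proof of the main results of \cite{CDMPY}, which are as follows.

\begin{theorem}[Proposition~\ref{prop:pure}, Theorem~\ref{thm:main}, Proposition~\ref{prop:bijection}]\label{thm:intro}
Let $M$ be a matroid of rank $d$ with $\beta$ bridges, and let $P^*$ be the set of coparking functions of a cycle system for $M$.
\begin{itemize}
\item $P^*$ is a pure multicomplex, whose maximal elements are those of degree $d-\beta$.
\item The degree vector of $P^*$ is $h(M)$.
\item There is an explicit bijection from the bases of $M$ to $P^*$.
\end{itemize}
In particular, $M$ satisfies Conjecture~\ref{conj:Stanley}.
\end{theorem}

The original proof passes cycle systems and coparking functions to deletions and contractions \cite[Propositions 3.6 and 4.4]{CDMPY}. It shows that every circuit is a unique union in order to control bridges and loops \cite[Proposition 3.7, Corollaries 3.8 and 3.9]{CDMPY}, and then inducts along the Tutte recurrence. The bijection is extracted from a deletion/contraction tree. We need none of these steps.

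Instead we apply one burning algorithm to two kinds of input, integer vectors and subsets of the ground set. The vectors that burn are the coparking functions, and the subsets that burn are the independent sets. Each possible burning order determines sets $L_i\subseteq U_i$, with the $U_i$ pairwise disjoint, such that the vectors $a$ and the subsets $S$ burning in that order are given by
\[
|L_i|\le a_i<|U_i|\ \text{ for all $i$},\qquad\text{respectively}\qquad L_i\subseteq S,\ \ U_i\not\subseteq S\ \text{ for all $i$}.
\]
Each part of Theorem~\ref{thm:intro} follows from this in a few lines.

\subsection{Related work}
The burning test for vectors (Lemma~\ref{lem:vectors}) and the use of the sets $U_i$ to prove purity come from \cite[Section 4.1 and Proposition 4.3]{CDMPY}; we include the short arguments. The test also appears in Dong's work on $B$-parking functions \cite{Dong}. Dong runs an edge-by-edge algorithm on subsets to obtain a bijection with uniquely restricted matchings, and the elements chosen in Lemma~\ref{lem:sets} form such a matching with the cycles.

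For graphs, recovering a spanning tree from the burning process and one choice of edge per vertex is the burning bijection of Majumdar and Dhar \cite{MD}; see also Chebikin and Pylyavskyy \cite{CP}. Our bijection adapts that idea, and it need not agree with the one in \cite{CDMPY}. Grouping subgraphs by the outcome of a search is a method of Gessel and Sagan \cite{GS}, applied to parking functions by Kosti\'c and Yan \cite{KY}. Our classes of independent sets resemble the pieces of Chari's ear decompositions \cite{Chari}. What we add is the common description of the two partitions in Lemma~\ref{lem:cells}, and its use in place of deletion and contraction.

Recently, Dochtermann, Huang, Mawhinney, Oh, and Xu \cite{DHMOX} showed that only regular matroids have cycle systems. Oh \cite{Oh} introduced relaxed coparking functions for the fundamental circuits of a basis; there too, burning gives purity and deletion--contraction gives the count. We use neither result.

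\subsection{Organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:cs} describes the algorithm and the inputs with a given burning order. Section~\ref{sec:coparking} proves purity and the $h$-vector identity, and Section~\ref{sec:bijection} gives the bijection. We close with a question in Section~\ref{sec:question}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Matroids}
Throughout, $M$ is a matroid on a finite set $E$, with rank $d$ and \emph{corank} $g=|E|-d$. A \emph{cycle} is a union of circuits. A \emph{bridge} is an element that belongs to every basis or, equivalently, to no circuit. We use the elementary fact that if $e$ lies in a circuit contained in $X\subseteq E$, then $X\setminus\{e\}$ has the same rank as $X$; see \cite[Chapter 1]{Oxley}.

\subsection{\texorpdfstring{$h$}{h}-vectors}
The \emph{$h$-vector} $h(M)=(h_0,\dots,h_d)$ is defined by $\sum_k h_kx^{d-k}=\sum_I(x-1)^{d-|I|}$, where $I$ runs over the independent sets. Setting $x=1/t$ gives $\sum_kh_kt^k=\sum_I t^{|I|}(1-t)^{d-|I|}$. Thus, if $0<t<1$ and $R$ is a random subset of $E$ that contains each element independently with probability $t$, then
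\begin{equation}\label{eq:h}
\Pr(R\text{ is independent in }M)=\sum_I t^{|I|}(1-t)^{|E|-|I|}=(1-t)^g\sum_kh_kt^k.
\end{equation}
This is the familiar link between $h$-vectors and reliability polynomials.

\subsection{Multicomplexes and pure O-sequences}
Order $\N^g$ coordinatewise, where $\N=\{0,1,2,\dots\}$, and put $\deg a=a_1+\dots+a_g$. A \emph{multicomplex} is a finite order ideal of $\N^g$. It is \emph{pure} if its maximal elements have equal degrees. Its \emph{degree vector} lists the numbers of elements of degree $0,1,2,\dots$, and a \emph{pure O-sequence} is the degree vector of a pure multicomplex. We ignore trailing zeros when comparing sequences.

\section{Cycle systems}\label{sec:cs}

\begin{defn}[\cite{CDMPY}]\label{defn:cs}
Let $\cs=\{C_1,\dots,C_g\}$ consist of $g$ cycles of $M$. For $\sigma\subseteq[g]=\{1,\dots,g\}$, the \emph{unique union} $\cs_\sigma$ consists of the elements that lie in $C_i$ for exactly one $i\in\sigma$. We call $\cs$ a \emph{cycle system} if $\cs_\sigma$ is dependent whenever $\sigma\neq\emptyset$.
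\end{defn}

Fix a cycle system $\cs$ from now on. For $i\in\sigma$ write
\[
C_i^\sigma:=C_i\cap\cs_\sigma=C_i\setminus\bigcup_{j\in\sigma\setminus\{i\}}C_j.
\]
Then $\cs_\sigma=\bigcup_{i\in\sigma}C_i^\sigma$, and
\begin{equation}\label{eq:mono}
C_i^\sigma\subseteq C_i^\tau\qquad\text{whenever } i\in\tau\subseteq\sigma.
\end{equation}

\subsection{Algorithm}
An \emph{input} is either a vector $a\in\N^g$ or a subset $S\subseteq E$. Given $i\in[g]$ and $X\subseteq E$, we say that the input \emph{protects $X$ at $i$} if
\[
|X|\le a_i\quad\text{(for a vector $a$)},\qquad\qquad X\subseteq S\quad\text{(for a subset $S$)}.
\]
In both cases the empty set is protected at $i$, and so is every subset of a set protected at $i$.

Start with $\sigma=[g]$. As long as there is an $i\in\sigma$ such that $C_i^\sigma$ is not protected at $i$, remove the least such $i$ from $\sigma$. If this ends with $\sigma=\emptyset$, the input \emph{burns}, and the sequence of removed indices is its \emph{burning order}. Otherwise the algorithm \emph{stalls} at a nonempty set $\sigma$.

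\subsection{Properties}
Let $\pi=(\pi_1,\dots,\pi_g)$ be a permutation of $[g]$, and put $\sigma_k=\{\pi_k,\dots,\pi_g\}$. For $i=\pi_m$ define
\[
U_i^\pi:=C_i^{\sigma_m},\qquad
L_i^\pi:=\begin{cases}
C_i^{\sigma_k}&\text{if $k<m$ is the largest index with $\pi_k>i$,}\\
\emptyset&\text{if no $k<m$ has $\pi_k>i$.}
\end{cases}
\]
So $U_i^\pi$ is the set tested when $i$ is removed, and $L_i^\pi$ is the set tested the last time $i$ is passed over. We drop the superscript when $\pi$ is fixed.

By \eqref{eq:mono} we have $L_i\subseteq U_i$. An element lies in $U_i$ exactly when $i$ is the last entry of $\pi$ whose cycle contains it. Hence
\begin{equation}\label{eq:partition}
A:=C_1\cup\dots\cup C_g=U_1\sqcup\dots\sqcup U_g,
\end{equation}
where some of the $U_i$ may be empty.

\begin{lemma}\label{lem:cells}
Let $\pi$ be a permutation of $[g]$.
\begin{enumerate}
\item A vector $a$ has burning order $\pi$ if and only if $|L_i|\le a_i<|U_i|$ for all $i$.
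\item A subset $S$ has burning order $\pi$ if and only if $L_i\subseteq S$ and $U_i\not\subseteq S$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts say that an input has burning order $\pi$ if and only if, at each $i$, it protects $L_i$ but not $U_i$. By definition, the burning order is $\pi$ if and only if, for every $k$, the entry $\pi_k$ is the least $i\in\sigma_k$ for which $C_i^{\sigma_k}$ is not protected at $i$. Collect the conditions that this places on a fixed index $i=\pi_m$. They say that $C_i^{\sigma_m}=U_i$ is not protected at $i$, and that $C_i^{\sigma_k}$ is protected at $i$ for each $k<m$ with $\pi_k>i$. The latter sets increase with $k$, by \eqref{eq:mono}, so they are all protected if and only if $L_i$ is.
\end{proof}

\begin{lemma}\label{lem:sets}
A subset $S\subseteq E$ burns if and only if it is independent.
\end{lemma}

\begin{proof}
If the algorithm stalls at $\sigma\ne\emptyset$, then $S$ contains the dependent set $\cs_\sigma$, so $S$ is dependent.

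Suppose that $S$ burns in the order $\pi$. Choose $e_i\in U_i\setminus S$ for each $i$, and remove these $g$ distinct elements from $E$ one at a time, in the order $\pi$. Just before $e_i$ is removed, all of $C_i$ is still present, because $U_j\cap C_i=\emptyset$ whenever $j$ precedes $i$. Since $C_i$ is a cycle, $e_i$ lies in a circuit of the current set, and removing it leaves the rank unchanged. The final set therefore has rank $d$ and size $|E|-g=d$. It is a basis, and it contains $S$.
\end{proof}

\section{The poset of coparking functions}\label{sec:coparking}

\begin{defn}[\cite{CDMPY}]\label{defn:coparking}
A vector $a\in\N^g$ is a \emph{coparking function} if every nonempty $\sigma\subseteq[g]$ contains an index $i$ with $a_i<|C_i^\sigma|$. We write $P^*$ for the set of these vectors.
\end{defn}

\begin{lemma}\label{lem:vectors}
A vector $a\in\N^g$ burns if and only if $a\in P^*$.
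\end{lemma}

\begin{proof}
A set at which the algorithm stalls violates Definition~\ref{defn:coparking}. Conversely, suppose that $a$ burns and let $\emptyset\ne\tau\subseteq[g]$. The first element $i$ of $\tau$ to be removed is removed from some $\sigma\supseteq\tau$, so $a_i<|C_i^\sigma|\le|C_i^\tau|$ by \eqref{eq:mono}.
\end{proof}

Thus $P^*$ is the disjoint union of the boxes in Lemma~\ref{lem:cells}(1), and the family of independent sets is the disjoint union of the classes in Lemma~\ref{lem:cells}(2).

\begin{example}\label{ex:fan}
Take the cone over a path from \cite[Example 4.2]{CDMPY}, with $E=[7]$ and triangles $C_1=347$, $C_2=236$, $C_3=125$. The orders $231$ and $312$ have $L_1=U_1$, so their boxes are empty. The others are as follows.
\[
\begin{array}{c|c|c|c|l}
\pi& L_1,\ U_1& L_2,\ U_2& L_3,\ U_3&\text{coparking functions}\\ \hline
123&\emptyset,\ 47&\emptyset,\ 36&\emptyset,\ 125&\{0,1\}\times\{0,1\}\times\{0,1,2\}\\
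132&\emptyset,\ 47&36,\ 236&\emptyset,\ 15&\{0,1\}\times\{2\}\times\{0,1\}\\
213&47,\ 347&\emptyset,\ 6&\emptyset,\ 125&\{2\}\times\{0\}\times\{0,1,2\}\\
321&47,\ 347&6,\ 26&\emptyset,\ 15&\{2\}\times\{1\}\times\{0,1\}
\end{array}
\]
The degree vector is $(1,3,6,7,4)$, and the maximal elements are the top corners of the four boxes.
\end{example}

\subsection{Purity}

\begin{prop}\label{prop:pure}
The set $P^*$ is a pure multicomplex. Its maximal elements are those of degree $d-\beta$, where $\beta$ is the number of bridges of $M$.
\end{prop}

\begin{proof}
The set $P^*$ is an order ideal by definition, and it is a finite union of finite boxes. Each $a\in P^*$ lies below the top corner $(|U_1|-1,\dots,|U_g|-1)\in P^*$ of its box, and every such corner has degree $|A|-g$ by \eqref{eq:partition}. So the maximal elements are exactly those of degree $|A|-g$.

No element of $A$ is a bridge, since the $C_i$ are cycles. On the other hand, a basis omits exactly $g$ elements of $E$, and since it burns, it omits an element from each of $g$ disjoint sets $U_i\subseteq A$. Every basis therefore contains $E\setminus A$. Hence $|A|=|E|-\beta$ and $|A|-g=d-\beta$.
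\end{proof}

\subsection{Main result}

\begin{thm}\label{thm:main}
The degree vector of $P^*$ is $h(M)$. More precisely, with $\pi$ running over the permutations of $[g]$,
\[
\sum_k h_kt^k\;=\;\sum_{\pi}\ \prod_{i=1}^g\frac{t^{|L_i^\pi|}-t^{|U_i^\pi|}}{1-t}\;=\;\sum_{a\in P^*}t^{\deg a}.
\]
\end{thm}

\begin{proof}
All three expressions are polynomials, so we may assume $0<t<1$. Let $R$ be the random subset in \eqref{eq:h}, and fix $\pi$. Since $L_i\subseteq U_i$, the event that $L_i\subseteq R$ and $U_i\not\subseteq R$ has probability $t^{|L_i|}-t^{|U_i|}$. These $g$ events are independent because the $U_i$ are disjoint. By Lemma~\ref{lem:cells}(2), the set $R$ has burning order $\pi$ with probability $\prod_i(t^{|L_i|}-t^{|U_i|})$. Summing over $\pi$ and using Lemma~\ref{lem:sets} and \eqref{eq:h} gives the first equality.

The $i$-th factor of the displayed product is the sum of $t^{j}$ over $|L_i|\le j<|U_i|$. By Lemma~\ref{lem:cells}(1), the product is the sum of $t^{\deg a}$ over the vectors with burning order $\pi$. Lemma~\ref{lem:vectors} now gives the second equality.
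\end{proof}

\begin{cor}
If $M$ has a cycle system, then $h(M)$ is a pure O-sequence.
\end{cor}

\begin{proof}
Combine Proposition~\ref{prop:pure} and Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The boxes give slightly more. Suppose that $b\le a$ in $P^*$ and that their burning orders differ. At the first step where they do, the index removed for $a$ is also eligible for $b$, so $b$ removes a smaller one. Hence, if the nonempty boxes are listed in lexicographic order of $\pi$, every initial union is an order ideal. As each top corner is maximal in $P^*$, this list is an \emph{M-shelling} in the sense of Chari \cite{Chari}. Merino \cite{Merino01} proved M-shellability in the cographic case.
\end{remark}

\section{A bijection between bases and coparking functions}\label{sec:bijection}

Fix a linear order on $E$.

\begin{prop}\label{prop:bijection}
The bases with burning order $\pi$ are the sets $B=E\setminus\{e_1,\dots,e_g\}$ with $e_i\in U_i\setminus L_i$ for all $i$. If $e_i$ is the $j_i$-th smallest element of $U_i\setminus L_i$, put
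\[
\varphi(B):=(|U_1|-j_1,\dots,|U_g|-j_g).
\]
Then $\varphi$ is a bijection from the bases of $M$ to $P^*$, and it preserves the burning order.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:cells}(2), a set has burning order $\pi$ if and only if it omits at least one element of each of the disjoint sets $U_i$ and no element of any $L_i$. Such a set is independent by Lemma~\ref{lem:sets}, so it is a basis if and only if it omits just $g$ elements in all. This proves the first claim.

As $e_i$ runs through $U_i\setminus L_i$, the number $|U_i|-j_i$ takes each of the values $|L_i|,\dots,|U_i|-1$ once. By Lemma~\ref{lem:cells}(1), $\varphi$ maps the bases with burning order $\pi$ bijectively onto the vectors with burning order $\pi$. Take the union over $\pi$ and apply Lemmas~\ref{lem:sets} and~\ref{lem:vectors}.
\end{proof}

To invert $\varphi$, burn $a$ to find $\pi$, and remove from $E$ the $(|U_i|-a_i)$-th smallest element of $U_i\setminus L_i$ for each $i$. In Example~\ref{ex:fan}, the bases with burning order $321$ are $4567$ and $1467$, and their images are $(2,1,1)$ and $(2,1,0)$. This completes the proof of Theorem~\ref{thm:intro}.

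\section{An open question}\label{sec:question}

An element $e$ of a basis $B$ is \emph{internally passive} if exchanging it for some smaller element produces another basis. It is asked in \cite[Section 6.3]{CDMPY} whether $E$ can be ordered so that the bijection constructed there takes the number of internally passive elements to the degree. The map $\varphi$ also depends on how the cycles are numbered, which suggests a variant.

\begin{question}
For which cycle systems can one number the cycles and order $E$ so that every basis $B$ has exactly $\deg\varphi(B)$ internally passive elements?
\end{question}

\end{document}
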